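\documentclass[twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\hkr}{h_{\mathrm{Kr}}}

\title[Poisson entropy survives zero Krengel entropy]{Poisson entropy survives zero Krengel entropy:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janvresse and de la Rue showed that a conservative infinite-measure-preserving transformation can have zero Krengel entropy and positive Poisson entropy. We give a short proof, using an explicit tower over the dyadic odometer and an elementary estimate on the presence of Poisson particles in two sets and in their intersection. The Poisson entropy of this example is exactly one bit.
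\end{abstract}

\maketitle

\section{Introduction}

\subsection{Three entropies in infinite measure}

Kolmogorov's entropy has been extended in more than one way to a conservative transformation $T$ preserving a $\sigma$-finite measure $\mu$ on a space $X$. The \emph{Krengel entropy} $\hkr(T)$ is the supremum of $\mu(A)\,h(T_A)$ over the sets $A$ with $0<\mu(A)<\infty$, where $T_A$ is the first-return map to $A$, equipped with the normalized measure. Krengel~\cite{krengel} proved that, if $T$ is not purely periodic, then
\begin{equation}\label{eq:krengel}
\hkr(T)=\mu(A)\,h(T_A)
\end{equation}
for each such $A$ which is a \emph{sweep-out} set, meaning that $\bigcup_{t\ge0}T^{-t}A=X$.

The \emph{Parry entropy} is the supremum of $H_\mu(\mathcal G\mid T^{-1}\mathcal G)$ over the $\sigma$-finite sub-$\sigma$-algebras $\mathcal G$ with $T^{-1}\mathcal G\subset\mathcal G$. For a conservative transformation it is at most the Krengel entropy~\cite[Theorem~10.11]{parry}.

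The third notion is due to Roy~\cite{roy}. Throw particles on $X$ according to a Poisson process of intensity $\mu$: the number $N_B$ of particles in a set $B$ of finite measure is Poisson with mean $\mu(B)$, and disjoint sets receive independent numbers. Applying $T$ to all the particles defines a probability-preserving map $T_*$, the \emph{Poisson suspension} of $T$. Its Kolmogorov entropy $h(T_*)$ is the \emph{Poisson entropy} of $T$.

Janvresse, Meyerovitch, Roy and de la Rue~\cite{jmrr} proved that the three entropies agree for quasi-finite and for rank-one transformations, and asked whether they agree in general. Janvresse and de la Rue~\cite{jr} then found a counterexample. Our aim is a simpler proof of their theorem, which we state with an explicit bound. All logarithms are in base~$2$.

\begin{theo}\label{theo:main}
There is a conservative ergodic transformation $T$, preserving an infinite measure, whose Krengel and Parry entropies are zero and whose Poisson entropy satisfies $h(T_*)\ge1$. It induces the dyadic odometer on a sweep-out set of measure~$1$.
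\end{theo}

Two ideas are taken from~\cite{jr}, whose authors credit a communication of B.~Weiss for inspiring their construction. The first is to build a tower over the odometer with widely spread return times. The second is to view a particle at one stage of the construction as a linked pair of particles at the previous stage. In~\cite{jr} the links are shown to be almost invisible. This is done through a Poisson approximation conditioned on an enriched past, Ornstein's $\bar d$-distance, and a sequence of auxiliary transformations whose parameters are chosen inductively.

We use none of these tools. Instead we arrange for the links to be cheap to describe. At stage $n$, particles are observed at rate $2^{-n}$, and each carries about $2^n$ bits of information. Recovering them from the observations of stage $n-1$ costs at most $2$ bits per particle. Thus one bit per unit of time is present at stage $n$, and the losses from one stage to the next form a geometric series.

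\section{Construction}\label{sec:construction}

\subsection{The dyadic odometer}

Let $\ZZ_2$ be the group of dyadic integers $x=\sum_{i\ge0}x_i2^i$, $x_i\in\{0,1\}$, with its Haar probability measure. We discard a countable set and work on $A:=\ZZ_2\setminus\ZZ$. For $x\in A$, let $v(x)$ be the least $i$ with $x_i=1$. If $q$ is a power of $2$, each residue class modulo $q$ in $A$ has measure $1/q$. The dyadic (or von Neumann--Kakutani) odometer is the map $S:x\mapsto x+1$ on $A$. As an ergodic rotation of a compact group, it has zero entropy.

\subsection{The tower $T$}

For $n\ge0$ put
$$q_n:=2^{2^n},\qquad\text{so that}\quad q_{n+1}=q_n^2\quad\text{and}\quad 2^{n+1}\text{ divides }q_n.$$
For $y\in A$ with $v(y)=n$, define the integer $\rho(y)$ by
\begin{equation}\label{eq:rho}
q_{n+1}\le\rho(y)<2q_{n+1},\qquad \rho(y)\equiv y \pmod{q_{n+1}}.
\end{equation}
Let $T$ be the tower over $S$ in which going from $y-1$ to $y$ takes $\rho(y)$ steps. Explicitly, $X:=\{(x,j)\in A\times\ZZ:\ 0\le j<\rho(x+1)\}$, the measure $\mu$ is the restriction to $X$ of the product of Haar measure and counting measure, and
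$$
T(x,j):=\begin{cases}(x,j+1)&\text{if } j+1<\rho(x+1),\\ (x+1,0)&\text{otherwise.}\end{cases}
$$
We identify $A$ with $A\times\{0\}$. Being a tower over an invertible ergodic probability-preserving map, $T$ is invertible, measure-preserving, conservative and ergodic. Moreover
$$\mu(X)=\int_A\rho\,d\mu\ge\sum_{n\ge0}2^{-n-1}q_{n+1}=\infty.$$
The set $A$ is a sweep-out set, $T_A=S$, and $T$ has no periodic point. By~\eqref{eq:krengel}, $\hkr(T)=0$, so the Parry entropy is zero too. It remains to prove that $h(T_*)\ge1$.

\subsection{Cells}

Let $B_n:=\{x\in A:\ v(x)\ge n\}$, and let $\CC_n$ be the partition of $B_n$ into residue classes modulo $q_n$. We call these classes \emph{$n$-cells}. There are $q_n/2^n$ of them, each of measure $1/q_n$.

If $x\in B_n$ and $0<i<2^n$, then $v(x+i)=v(i)<n$. Hence, by~\eqref{eq:rho},
\begin{equation}\label{eq:constant}
\text{for } 0<i<2^n,\text{ the function } x\mapsto\rho(x+i)\text{ is constant on each $n$-cell.}
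\end{equation}

\begin{lemma}\label{lemma:cells}
Let $n\ge0$.
\begin{enumerate}
\item[(a)] If $I$ is a set of $q_{n+1}$ consecutive integers, the sets $T^{-t}B_n$, $t\in I$, are pairwise disjoint.
\item[(b)] Every $(n+1)$-cell $C$ can be written $C=E\cap T^{-s}F$, where $E$ and $F$ are $n$-cells and $0<s<2^{n+1}q_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) When an orbit is at $y\in B_n$, its previous visit to $A$ took place $\rho(y)\ge q_{n+1}$ steps earlier. So two visits to $B_n$ are at least $q_{n+1}$ steps apart.

(b) Let $E$ be the $n$-cell containing $C$, and let $F$ be the $n$-cell $E+2^n$. Since $2^{n+1}$ divides $q_n$, we have $E\subset B_{n+1}$. A point $x\in E$ reaches $x+2^n\in F$ at time
$$\tau(x):=\rho(x+1)+\dots+\rho(x+2^n).$$
By~\eqref{eq:constant}, every term but the last is constant on $E$. As $v(x+2^n)=n$, the last term is the representative of $x+2^n$ modulo $q_{n+1}$ in $[q_{n+1},2q_{n+1})$. Therefore $\tau$ maps $E$ into a set $I$ of $q_{n+1}$ consecutive integers, and its level sets are the residue classes modulo $q_{n+1}$ contained in $E$. In particular $C=\{x\in E:\ \tau(x)=s\}$ for some $s\in I$. We have $0<s<2^{n+1}q_{n+1}$, because each of the $2^n$ terms is positive and less than $2q_{n+1}$.

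Finally, each $x\in E$ belongs to $T^{-\tau(x)}F$ and, by (a), to no other set $T^{-t}F$ with $t\in I$. So $x\in T^{-s}F$ if and only if $\tau(x)=s$.
\end{proof}

\section{Poisson intersection lemma}

For a set $B$ of finite measure, let $\eta(B):=\min(N_B,1)$ indicate whether $B$ contains a particle. Then
$$\PP\bigl(\eta(B)=1\bigr)=1-e^{-\mu(B)}\le\mu(B).$$
The next lemma says that $\eta(E\cap F)$ is almost determined by $\eta(E)$ and $\eta(F)$ when the sets are small. A qualitative argument of this kind appears in~\cite[Section~2]{jmrr}.

\begin{lemma}\label{lemma:intersection}
For any sets $E$ and $F$ of finite measure,
$$H\bigl(\eta(E\cap F)\bigm|\eta(E),\eta(F)\bigr)\le\mu(E\cap F)+\mu(E)\mu(F).$$
\end{lemma}

\begin{proof}
The variable $\eta(E\cap F)$ takes two values, and it vanishes outside the event $\{\eta(E)=\eta(F)=1\}$. So the conditional entropy is at most the probability of this event. When the event occurs, either $E\cap F$ contains a particle, or both of the disjoint sets $E\setminus F$ and $F\setminus E$ do. The first case has probability at most $\mu(E\cap F)$. By independence, the second has probability at most $\mu(E)\mu(F)$.
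\end{proof}

\section{Positive Poisson entropy}\label{sec:positive}

For $n\ge0$, record which $n$-cells are occupied at time $t$:
$$\xi^{(n)}_t:=\bigl(\eta(T^{-t}C)\bigr)_{C\in\CC_n}=\xi^{(n)}_0\circ T_*^t.$$
This is a stationary process on a finite alphabet. Setting
$$H_n(L):=H\bigl(\xi^{(n)}_0,\dots,\xi^{(n)}_{L-1}\bigr),$$
we have $h(T_*)\ge h(\xi^{(n)})=\lim_{L\to\infty}H_n(L)/L$.

\subsection{Independence at stage $n$}

Take $L_n:=q_{n+1}$. By Lemma~\ref{lemma:cells}(a), the sets $T^{-t}C$ with $C\in\CC_n$ and $0\le t<L_n$ are pairwise disjoint. The corresponding $L_nq_n/2^n$ variables $\eta(T^{-t}C)$ are thus independent, and each equals $1$ with probability $p_n:=1-e^{-1/q_n}\le1/q_n$. Each of them has entropy at least $p_n\log(1/p_n)\ge p_n2^n$. Hence
\begin{equation}\label{eq:top}
H_n(L_n)\ge p_nq_n\,L_n,\qquad\text{where } p_nq_n\xrightarrow[n\to\infty]{}1.
\end{equation}

\subsection{From stage $n$ to stage $n-1$}

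Let $n\ge1$, $L\ge1$, $C\in\CC_n$ and $0\le t<L$. By Lemma~\ref{lemma:cells}(b),
$$T^{-t}C=T^{-t}E\cap T^{-(t+s)}F,\qquad\text{with } E,F\in\CC_{n-1}\text{ and } 0<t+s<L+2^nq_n.$$
So Lemma~\ref{lemma:intersection} bounds the entropy of $\eta(T^{-t}C)$, conditionally on the variables $\xi^{(n-1)}_u$, $0\le u<L+2^nq_n$, by
$$\frac1{q_n}+\frac1{q_{n-1}^2}=\frac2{q_n}.$$
Summing over the $Lq_n/2^n$ pairs $(C,t)$, by subadditivity of conditional entropy, we obtain
\begin{equation}\label{eq:step}
H_n(L)\le H_{n-1}(L+2^nq_n)+2^{1-n}L.
\end{equation}

\subsection{End of the proof of Theorem~\ref{theo:main}}

Fix $m\ge0$ and let $n>m$. Apply~\eqref{eq:step} at stages $n,n-1,\dots,m+1$, starting from $L=L_n$. All the lengths that occur are at most
$$L'_n:=L_n+2^{n+1}q_n,$$
since $\sum_{j\le n}2^jq_j\le2^{n+1}q_n$. As $\sum_{j>m}2^{1-j}=2^{1-m}$, we get, together with~\eqref{eq:top},
$$p_nq_n\,L_n\le H_n(L_n)\le H_m(L'_n)+2^{1-m}L'_n.$$
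Now $L_n=q_n^2$, so $L'_n/L_n=1+2^{n+1}/q_n\to1$. Dividing by $L'_n$ and letting $n\to\infty$ gives
$$h(T_*)\ge h(\xi^{(m)})\ge1-2^{1-m}.$$
This is already positive for $m=2$, and letting $m\to\infty$ gives $h(T_*)\ge1$. \qed

\section{Comments and open questions}

The proof of Theorem~\ref{theo:main} is complete. We add that, for this example, the bound is sharp.

\begin{prop}
The transformation $T$ of Section~\ref{sec:construction} satisfies $h(T_*)=1$.
\end{prop}

\begin{proof}
Let $\FF_n$ be the $T_*$-invariant $\sigma$-algebra generated by the vector $(N_C)_{C\in\CC_n}$. Any residue class modulo $q_n$ has the form $C+i$ with $C\in\CC_n$ and $0\le i<2^n$, and by~\eqref{eq:constant} it equals $T^tC$ for some $t$. So $\FF_n$ is generated by the variables $N_{T^tD}$, where $t\in\ZZ$ and $D$ is any residue class modulo $q_n$. It follows that the $\FF_n$ increase.

By the monotone class theorem, $N_{T^tB}$ is measurable with respect to $\bigvee_n\FF_n$ for every $t$ and every Borel set $B\subset A$. Every Borel subset of $X$ is a countable disjoint union of such sets $T^tB$, so $\bigvee_n\FF_n$ is the whole $\sigma$-algebra. Consequently $h(T_*)=\lim_nh(T_*,\FF_n)$.

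A Poisson variable with mean $\lambda$ has entropy $\lambda\log(1/\lambda)+O(\lambda)$ as $\lambda\to0$. Therefore
$$h(T_*,\FF_n)\le\sum_{C\in\CC_n}H(N_C)=\frac{q_n}{2^n}\cdot\frac{2^n+O(1)}{q_n}\xrightarrow[n\to\infty]{}1,$$
which gives $h(T_*)\le1$.
\end{proof}

If $\mu$ is replaced by $c\mu$ with $c>0$, the same computations apply, with $p_nq_n\to c$ in~\eqref{eq:top} and with $c+c^2$ in place of the constant $2$ in the bound $2/q_n$. They give Poisson entropy $c$. Thus every finite positive number is the Poisson entropy of a conservative ergodic transformation with zero Krengel entropy.

Like the example of~\cite{jr}, the transformation $T$ is neither quasi-finite nor of rank one, since in both classes the three entropies agree~\cite{jmrr}. The method of~\cite{jr} yields one property beyond the theorem which we do not recover: in their example, the number of particles in $A$ at successive times is $\bar d$-close to an i.i.d.\ Poisson sequence.

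Our argument does not settle the questions left at the end of~\cite{jr}. In particular, we do not know whether Poisson entropy is always at least Krengel entropy, nor whether Parry entropy and Krengel entropy are always equal.

\end{document}
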